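# Many boundary monomers in the dimer model

Claude

*Autonomous unpublished manuscript*

**Abstract.** The correlation of $2n$ boundary monomers in the square-lattice dimer model is compared with the free fermion correlator, uniformly in $n$ and in the positions. For alternating parities, the logarithm of their ratio lies between two constant multiples of the sum of the inverse squared gaps. The free fermion formula is therefore asymptotically exact if and only if this sum tends to zero. The condition remains sufficient for any order of the parities, and the leading correction is computed. For two dense clusters of opposite charge, the formula breaks down through a third-order transition.

## 1. Introduction

Dimer coverings of the square lattice were counted in 1961 by Kasteleyn [1] and by Temperley and Fisher [2]. Two years later, Fisher and Stephenson [3] studied the effect of leaving two sites uncovered. Such sites, the monomers, are now understood to interact like two-dimensional electric charges whose sign is set by the sublattice. This picture has been developed by Ciucu (see [4]), and was proved by Dubédat [5] for any fixed number of monomers in the bulk.

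We consider monomers on the boundary of the upper half-plane. Their positions form a finite set $S\subset\mathbb Z$, with even part $X$ and odd part $Y$, and the monomer at $s$ has charge $q_s=(-1)^s$. The correlation $C(S)$ is the number of coverings with these monomers divided by the number without them, in the thermodynamic limit. It vanishes unless $|X|=|Y|=n$, which we assume throughout.

Priezzhev and Ruelle [6] showed that, for fixed $n$ and large separations, $C(S)$ is asymptotic to the correlator of a complex free fermion,
$$F(S)=\Big|\det\Big(\frac{2}{\pi(x-y)}\Big)_{x\in X,\,y\in Y}\Big|=\Big(\frac2\pi\Big)^n\prod_{s<t}(t-s)^{q_sq_t}.\tag{1.1}$$
Their calculation is carried out for alternating parities. Exact Pfaffian expressions on rectangles were later given in [7]. Giuliani, Jauslin and Lieb [8] proved the Wick rule for boundary monomers on every planar graph, and it was rederived in [9].

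These results yield (1.1) for each fixed $n$, but do not say how large $n$ may be. The determinant has $n!$ terms, with cancellations, so the error on its entries does not directly control the error on its value. Some restriction is certainly needed. For $2n$ consecutive monomers, $C$ decays exponentially in $n$ [6,10], whereas $F$ decays like a power.

In this article we determine the range of validity of (1.1), with bounds that do not depend on $n$. For the alternating configurations of [6] we obtain a necessary and sufficient condition, and two-sided bounds valid at all distances. For arbitrary orders we obtain a sufficient condition, the leading correction, and a bound valid at any density.

To our knowledge, earlier asymptotic results with a growing number of monomers concern special arrangements. The closest are the boundary strings treated with Toeplitz determinants by Ruelle [10], and the collinear defects in Aztec rectangles treated with product formulas by Ciucu [11]. We use several classical tools: the inverse of a Cauchy matrix [12], its orthogonality for interlacing nodes (familiar from rank-one perturbations, see [13]), and the lattice structure of height functions [14,15].

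## 2. General setting

We first recall why $C(S)$ is a determinant, and put its entries in the forms needed later. The letter $c$ and the symbol $O(\cdot)$ always refer to absolute constants, and $c$ may change from line to line.

Take a rectangle with columns $-\ell<s\le\ell$ and an even number of rows, with the monomers on the first row. We let the height and then the width go to infinity. Let $K$ be the adjacency matrix with weight $1$ on horizontal bonds and $i$ on vertical bonds. Removing boundary sites preserves Kasteleyn's sign condition. By Jacobi's formula for complementary minors, the ratio of partition functions is therefore $|\det(K^{-1}_{xy})_{x\in X,y\in Y}|$.

Eliminating the rows from the top, the first-row block of $K^{-1}$ for $m$ rows obeys $\Gamma_m=(D+\Gamma_{m-1})^{-1}$, with $\Gamma_0=0$. Here $D$ is the adjacency matrix of one row. Its eigenvalues $2\cos p$, $p=\pi j/(2\ell+1)$, are non-zero, and on each eigenvector $\Gamma_m$ converges to
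$$\Gamma(p)=\operatorname{sgn}(\cos p)\big(\sqrt{1+\cos^2p}-|\cos p|\big).$$
As $\ell\to\infty$, the entry $(x,y)$ tends to $\frac1\pi\int_0^\pi\cos(p(x-y))\,\Gamma(p)\,dp$. The image term drops out, being an alternating Riemann sum of a function of bounded variation.

Setting $p=\pi/2-\theta$ extracts a sign $\sin(\pi(x-y)/2)$, which factorizes over rows and columns. Thus
$$C(S)=\big|\det\big(k(x-y)\big)\big|,\qquad k(r)=\frac2\pi\int_0^{\pi/2}g(\theta)\sin r\theta\,d\theta,\qquad g(\theta)=\sqrt{1+\sin^2\theta}-\sin\theta,\tag{2.1}$$
where $r$ is odd. The function $g$ already appears in [10]. It decreases from $1$ to $\sqrt2-1$ on $[0,\pi/2]$.

The first form of $k$ follows from an integration by parts:
$$k(r)=\frac{2}{\pi r}\,[1-\varepsilon(r)],\qquad \varepsilon(r)=\int_0^{\pi/2}|g'(\theta)|\cos r\theta\,d\theta.\tag{2.2}$$

For the second, take $r>0$ and write $k(r)=\frac1\pi\operatorname{Im}\int_0^\pi e^{ir\theta}g\,d\theta$. The function $g=e^{-\operatorname{arsinh}(\sin\theta)}$ is analytic and bounded in the half-strip $0<\operatorname{Re}\theta<\pi$, $\operatorname{Im}\theta>0$. Moving the contour to the two vertical sides gives $\frac2\pi\int_0^\infty e^{-r\tau}\operatorname{Re}g(i\tau)\,d\tau$, that is,
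$$k(r)=\frac2\pi\int_0^{\tau_c}e^{-r\tau}\sqrt{1-\sinh^2\tau}\,d\tau,\qquad \tau_c=\log(1+\sqrt2).\tag{2.3}$$
Hence $\varepsilon(r)=\int_0^\infty e^{-v}f(v/|r|)\,dv$, with $f(\tau)=1-\sqrt{(1-\sinh^2\tau)_+}$. We have $\min(\tau^2/2,1)\le f\le\min(\tau^2/\tau_c^2,1)$ and $f=\tau^2/2+O(\tau^4)$. Since $1-(1+\sqrt2)e^{-\sqrt2}>0.4$ and $2/\tau_c^2<2.6$, it follows that
$$\frac{0.4}{r^2}\le\varepsilon(r)\le\min\Big(\frac{2.6}{r^2},1\Big),\qquad \varepsilon(r)=\frac1{r^2}+O(r^{-4}).\tag{2.4}$$

For the third, expand $\sqrt{1+\sin^2\theta}=\sum_{j\text{ even}}\gamma_je^{ij\theta}$. The term $\sin\theta$ in $g$ contributes to $k(\pm1)$ only, so
$$k(r)=\frac2\pi\sum_{j\text{ even}}\frac{\gamma_j}{r+j}\qquad(|r|\ge3).\tag{2.5}$$
The coefficients satisfy $\gamma_{-j}=\gamma_j$, $\sum\gamma_j=1$ and $\sum j^2\gamma_j=-1$. Also $|\gamma_j|\le ce^{-|j|/2}$, because the function is analytic for $|\operatorname{Im}\theta|<\tau_c$.

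Finally, let $R(z)=\prod_{s\in S}(z-s)^{q_s}$, and let $b_y$ be its residue at $y\in Y$. For $x'\in X$, partial fractions give
$$\frac{R(z)}{z-x'}=\sum_{y\in Y}\frac{b_y}{(y-x')(z-y)}.\tag{2.6}$$
Letting $z\to x\in X$ shows that the inverse of the matrix $\big(1/(x-y)\big)$ has entries $b_y/[R'(x')(y-x')]$.

## 3. Many monomers on a boundary

The quantity to be estimated is
$$W(S)=\log\frac{F(S)}{C(S)}.$$
For two monomers at distance $r$, (2.4) gives $W=r^{-2}+O(r^{-4})$. We now describe what replaces this in general.

Write $S=\{s_1<\dots<s_{2n}\}$, with gaps $d_i=s_{i+1}-s_i$ and smallest gap $d$. For $s\in S$, let $A_s$ and $B_s$ be the sums of $1/(s-t)$ over the other monomers $t$ of the same and of the opposite parity, respectively. We set
$$\Sigma=\sum_i\frac1{d_i^2},\qquad \Delta=\sum_{s\in S}B_s^2.\tag{3.1}$$
The imbalance $Q$ is the largest absolute value of the total charge of an interval. The parities alternate exactly when $Q=1$.

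**Theorem 1.** *If the parities alternate, then for all $n$ and all positions,*
$$\frac{\Delta}{10}\le W\le3\Delta,\qquad \frac{2}{15}\Sigma\le\Delta\le2\Sigma,\qquad W=\frac\Delta2\,\big[1+O(d^{-2})\big].\tag{3.2}$$
*In particular $e^{-6\Sigma}\le C/F\le e^{-\Sigma/75}$. Along any sequence of alternating configurations, $C/F\to1$ if and only if $\Sigma\to0$.*

The result of [6] is the case where $n$ is fixed. As an example with growing $n$, take $2n$ monomers with a constant odd spacing $d$, and let $n,d\to\infty$. At a fraction $u$ of the way along the row, $B_s\simeq\frac1{2d}\log\frac u{1-u}$. The square of this logarithm has integral $\pi^2/3$, so
$$W\sim\frac{\pi^2n}{12\,d^2}.\tag{3.3}$$

For an arbitrary order we put
$$\eta=\frac1d\log\big(2\min\{Q,\,d^2\Sigma\}\big).$$
Since $d^2\Sigma\ge1$, we have $d^{-1}\log2\le\eta\le2\sqrt\Sigma$.

**Theorem 2.** *There is an absolute constant $\eta_0>0$ such that, for any order of the parities and $\eta\le\eta_0$,*
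$$W=\frac\Delta2+O(\eta^2\Sigma),\qquad\text{where}\quad 0\le\Delta\le\frac{4\pi^2}{3}\Sigma.\tag{3.4}$$

So $\Sigma\to0$ implies $C/F\to1$ in every order. In particular a minimal spacing $d\gg\sqrt n$ is enough, and (3.3) shows that this cannot be weakened. If $\Sigma$ stays bounded and $d\to\infty$, then $\eta\to0$ and $C/F=e^{-\Delta/2}+o(1)$.

The next statement has no hypothesis on the positions.

**Theorem 3.** *For every neutral configuration, $C(S)>0$ and*
$$|W|\le c\,Q^3\log^3(2Q)\;\Sigma.\tag{3.5}$$

The dependence on $Q$ cannot be removed. For odd $L>0$, consider the two combs
$$X=\{0,-2,\dots,-2(n-1)\},\qquad Y=\{L,L+2,\dots,L+2(n-1)\},\tag{3.6}$$
which have $Q=n$ and $\Sigma<2n$.

**Theorem 4.** *For the combs (3.6), let $n\to\infty$ with $L/n\to\lambda\in[0,\infty)$. Then $W/n^2\to0$ if $\lambda\ge2\sqrt2$, while for $\lambda<2\sqrt2$,*
$$\frac{W}{n^2}\longrightarrow\int_{\lambda/(\lambda+4)}^{\sqrt2-1}\frac{[(\lambda+4)\beta-\lambda]^2}{8\beta(1-\beta^2)}\,d\beta>0.\tag{3.7}$$

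The proofs occupy the next four sections. The first two rely on a sum rule, which we derive now. For any finite set $T$,
$$\sum_{s\in T}\Big(\sum_{t\in T,\,t\ne s}\frac1{s-t}\Big)^2=\sum_{s\ne t}\frac1{(s-t)^2},\tag{3.8}$$
because the three cross terms belonging to any triple of points cancel.

For $x\in X$, write $R(x+v)=R'(x)\,v\,\phi_x(v)$. Then
$$\phi_x(v)=\prod_{t\ne x}\Big(1+\frac v{x-t}\Big)^{q_t}=1+E_xv+\frac{p_x}2v^2+\dots,\tag{3.9}$$
with $E_x=A_x-B_x$ and $p_x=E_x^2-\sum_{t\ne x}q_t(x-t)^{-2}$. By (3.8) applied to $X$,
$$\sum_xp_x=\sum_xB_x^2-2\sum_xA_xB_x+\sum_{x,y}\frac1{(x-y)^2}.$$
Symmetrizing the middle term gives
$$-2\sum_xA_xB_x=-\sum_{x\ne x'}\frac{B_x-B_{x'}}{x-x'}=\sum_y\sum_{x\ne x'}\frac1{(x-y)(x'-y)}.$$
This combines with the last term into $\sum_yB_y^2$, and we obtain
$$\sum_{x\in X}p_x=\Delta.\tag{3.10}$$

## 4. Alternating monomers

The sign of $b_y$ is $(-1)^m$, where $m$ is the number of monomers to the right of $y$. For alternating parities, all the $b_y$ therefore have the same sign. Letting $z\to x$ in (2.6) then shows that
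$$U_{xy}=\Big|\frac{b_y}{R'(x)}\Big|^{1/2}\frac1{x-y}$$
is an orthogonal matrix.

Put $V_{xy}=U_{xy}\,\varepsilon(x-y)$ and $N=VU^T$. The row and column factors cancel in the ratio of determinants, so (2.2) gives
$$C/F=|\det(U-V)|=|\det(1-N)|.$$

The main observation is that $N$ is a strict contraction, with a bound independent of $S$. Indeed the matrix $U_{xy}\cos\theta(x-y)$ is the real part of the unitary matrix $e^{i\theta x}U_{xy}e^{-i\theta y}$, so its norm is at most 1. Integrating against $|g'|$ as in (2.2),
$$\|N\|=\|V\|\le g(0)-g(\pi/2)=2-\sqrt2<1.\tag{4.1}$$

Thus $W=\sum_{m\ge1}\operatorname{tr}N^m/m$. For $m\ge2$ we have $|\operatorname{tr}N^m|\le\|N\|^{m-2}\|N\|_2^2$, where $\|\cdot\|_2$ is the Hilbert–Schmidt norm. Consequently
$$|W-\operatorname{tr}N|\le\frac{\|N\|_2^2}{2(\sqrt2-1)},\qquad \operatorname{tr}N=\sum_{x,y}U_{xy}^2\,\varepsilon(x-y),\qquad \|N\|_2^2=\sum_{x,y}U_{xy}^2\,\varepsilon(x-y)^2.\tag{4.2}$$

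A lower bound comes from Hadamard's inequality. The row $x$ of $U-V$ has squared norm at most $1-\sum_yU_{xy}^2\,\varepsilon(x-y)$, so $W\ge\frac12\operatorname{tr}N$. Since $\|N\|_2^2\le\operatorname{tr}N$, we have
$$\tfrac12\operatorname{tr}N\le W\le2.21\operatorname{tr}N.\tag{4.3}$$

To evaluate the trace, we differentiate $R(z)=1+\sum_yb_y/(z-y)$ once and three times at $z=x$. This gives $\sum_yU_{xy}^2(x-y)^{-2}=R'''(x)/(6R'(x))=p_x/2$. By the sum rule (3.10),
$$\sum_{x,y}\frac{U_{xy}^2}{(x-y)^2}=\frac\Delta2.\tag{4.4}$$
With (2.4), this yields $0.2\,\Delta\le\operatorname{tr}N\le1.3\,\Delta$, and the first part of (3.2) follows from (4.3). It also yields $\operatorname{tr}N=\frac12\Delta[1+O(d^{-2})]$ and $\|N\|_2^2=O(\Delta/d^2)$. The last part of (3.2) then follows from (4.2).

It remains to compare $\Delta$ with $\Sigma$. The rows of $U$ are unit vectors, and each gap has exactly one even endpoint, so (4.4) gives $\Delta/2\le\Sigma$.

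For the converse, let $s=s_i$ and $t=s_{i+1}$. The square of the entry of $U$ that joins them is
$$\prod_{u\in S\setminus\{s,t\}}\Big|\frac{u-t}{u-s}\Big|^{q_uq_s}.$$
On each side of the gap, the logarithms of the factors form an alternating series with terms of decreasing size, the first of which is negative. The product is therefore at least
$$\frac{d_{i-1}}{d_{i-1}+d_i}\cdot\frac{d_{i+1}}{d_i+d_{i+1}},$$
where a missing neighbouring gap counts as infinite.

Call the gap $i$ good if both neighbouring gaps are at least $d_i/2$. The product is then at least $1/9$. From any other gap, move repeatedly to a neighbouring gap less than half as long. The moves all go in one direction and end on a good gap. A good gap is reached in $m\ge1$ moves from at most two gaps, each at least $2^m$ times as long. Hence
$$\Sigma\le\Big(1+2\sum_{m\ge1}4^{-m}\Big)\sum_{i\text{ good}}\frac1{d_i^2}\le\frac53\cdot9\cdot\frac\Delta2.$$
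This completes the proof of Theorem 1.

## 5. Monomers in arbitrary order

We begin with the size of the fields. Let $\zeta_s^2=\sum_{t\ne s}(s-t)^{-2}$. By convexity, $(s_{i+m}-s_i)^{-2}\le m^{-3}\sum_{l=i}^{i+m-1}d_l^{-2}$. Summing over $i$ and $m$ gives $\sum_s\zeta_s^2\le\frac{\pi^2}3\Sigma$.

Applying (3.8) to $X$, $Y$ and $S$ shows that the vectors $(A_s)$ and $(A_s+B_s)$ both have squared norm at most $\sum_s\zeta_s^2$. The triangle inequality then gives
$$\Delta\le\frac{4\pi^2}3\Sigma,\qquad \sum_x\eta_x^2\le c\,\Sigma,\qquad\text{where }\eta_x=|E_x|+\zeta_x.\tag{5.1}$$

We also need a pointwise bound. For an integer $z$, define
$$E(z)=\sum_{t\in S,\ |t-z|\ge d/2}\frac{q_t}{z-t},$$
so that $E(x)=E_x$ on $X$. The monomers to the right of $z$ contribute $-\int_{d/2}^\infty\chi(r)r^{-2}dr$, where $\chi(r)$ is the charge of $[z+d/2,z+r]$. This charge satisfies
$$|\chi(r)|\le 3r/d,\qquad|\chi(r)|\le Q,\qquad|\chi(r)|\le1+(r^2\Sigma)^{1/3}.$$
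The last bound holds because $m$ gaps of total length at most $r$ contribute at least $m^3/r^2$ to $\Sigma$. We split the integral at $r=dQ$ or at $r=d^3\Sigma$, and treat the left side in the same way. Together with $\zeta_x\le2/d$, this gives
$$|E(z)|\le c\eta,\qquad\eta_x\le c\eta.\tag{5.2}$$

From now on $\eta\le\eta_0$, with $\eta_0$ small, so that $d$ is large. For integer $z$, let $\varrho(z)=\prod_{t\in S,\,t\ne z}(z-t)^{q_t}$. When $z$ increases by one, the monomers at distance at least $d/2$ change $\log|\varrho|$ by $E(z)+O(d^{-2})$. There is at most one other monomer $t$, and it contributes $O(1/(1+|z-t|))$. Over $|j|\ge d/2$ steps, these last terms add up to $O(|j|d^{-1}\log d)$. Therefore
$$|\varrho(z+j)/\varrho(z)|\le e^{|j|/10}\qquad(|j|\ge d/2).\tag{5.3}$$

We now multiply the matrix $k(x-y)$ by the inverse of $2/(\pi(x-y))$, and conjugate by the diagonal matrix $R'(x)$. By (2.5) and (2.6), $C/F=|\det M|$, where
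$$M_{xx'}=\sum_{j\text{ even}}\gamma_j\,\frac{R(z)}{R'(x)\,(z-x')}\bigg|_{z=x+j}\qquad(x,x'\in X).\tag{5.4}$$
Let $\delta_x$ be the distance from $x$ to the nearest other monomer. We split each row according to the size of $j$.

Consider first the terms with $|j|>\delta_x/2$. The factor multiplying $\gamma_j$ is $\varrho(x+j)/\varrho(x)$ times $1/(x+j-x')$ if $x+j\notin X$, and times a Kronecker delta if $x+j\in X$. By Hilbert's inequality, the matrix $\big(1/(a-a')\big)_{a\ne a'}$ on the integers has norm at most $\pi$. Using (5.3) and the decay of $\gamma_j$, these terms form a matrix of norm $O(e^{-d/5})$. Its row $x$ has Euclidean norm $O(e^{-\delta_x/5})=O(\zeta_x^4)$.

For $|j|\le\delta_x/2$, the same factor equals $\phi_x(j)$ if $x'=x$, and $j\phi_x(j)/(x+j-x')$ otherwise. On the real interval $|v|\le\delta_x/2$, the first derivative of $\log\phi_x$ is $E_x+O(|v|\zeta_x^2)$. The derivatives of order $m=2,3,4$ are $O(\zeta_x^m)$. Since $\zeta_x^2\le4/(d\,\delta_x)$, the first derivative is $O(\eta)$, and so $\phi_x(v)\le e^{|v|/10}$. Taylor's formula then gives
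$$\phi_x(j)=1+E_xj+\frac{p_x}2j^2+p'_xj^3+O\big(\eta_x^4e^{|j|/5}\big),\qquad p_x=O(\eta_x^2),\quad p'_x=O(\eta_x^3).$$

We sum against $\gamma_j$, using its parity and its two moments. Including the contribution of large $j$, the diagonal entries are
$$M_{xx}=1-\frac{p_x}2+O(\eta_x^4).\tag{5.5}$$
Off the diagonal, the terms with $|j|\le\delta_x/2$ add up to
$$\frac{u_x}{x-x'}+O\Big(\frac1{(x-x')^2}\Big),\qquad u_x=\sum_{|j|\le\delta_x/2}\gamma_j\,j\,\phi_x(j)=O(\eta_x).$$
By Hilbert's inequality and the Schur test, this part has norm $O(\eta)$. Its row $x$ has Euclidean norm $O(\eta_x^2)$.

Altogether $\|M-1\|\le c\eta\le\frac12$ and $\|M-1\|_2^2\le c\sum_x\eta_x^4$. Expanding the logarithm and using (5.5) and (3.10),
$$-W=\operatorname{tr}(M-1)+O\big(\|M-1\|_2^2\big)=-\frac\Delta2+O\Big(\sum_x\eta_x^4\Big).$$
The error is $O(\eta^2\Sigma)$ by (5.1) and (5.2). This proves Theorem 2.

## 6. Monomers at arbitrary density

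We reduce a general configuration to a dilute one by adding and removing pairs of adjacent monomers. The cost of one such move is bounded by comparison with two combs.

For the combs (3.6), the substitution $u=e^{-2\tau}$ in (2.3) gives a Hankel determinant,
$$C=\det\Big(\frac1\pi\int_{u_c}^1u^{a+a'+L/2-1}\,\omega(u)\,du\Big)_{0\le a,a'<n},\qquad\omega(u)=\sqrt{1-\frac{(1-u)^2}{4u}},\tag{6.1}$$
with $u_c=(\sqrt2-1)^2$. The same formula gives $F$ when $u_c$ is replaced by $0$ and $\omega$ by $1$.

Define the profile $h_S(s+\frac12)=\sum_{t\in S,\,t\le s}q_t$. The imbalance is $\max h_S-\min h_S$. Suppose it is at most $Q$, with $Q\ge1$. Let $s,s+1\notin S$, and put $S^+=S\cup\{s,s+1\}$. We claim that
$$e^{-cQ}\,C(S)\le C(S^+)\le C(S).\tag{6.2}$$
The upper bound holds because the two new monomers can be replaced by a dimer. For the lower bound, translation invariance of (2.1) lets us take $s=0$.

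In the finite rectangle, view each monomer as half of a domino protruding below the first row. Coverings then correspond to Thurston height functions $H$ on the corners of the unit squares [14,15]. Along each suitably oriented side, $H$ increases by 3 if a domino crosses that side, and decreases by 1 otherwise. The boundary values are $H_\emptyset+4h_S$, where $H_\emptyset$ is the boundary height without monomers and $h_S=0$ on the other three sides of the rectangle. Adding a multiple of 4 to all boundary values does not change the number of height functions.

Height functions that agree modulo 4 form a distributive lattice under pointwise maximum and minimum. Any two finite families in such a lattice satisfy Daykin's inequality, $|\mathcal A||\mathcal B|\le|\mathcal A\vee\mathcal B|\,|\mathcal A\wedge\mathcal B|$ [16].

Now take
$$P=\{-2Q,\dots,-4,-2\}\cup\{3,5,\dots,2Q+1\},\qquad P^+=P\cup\{0,1\},$$
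and let $m=h_S(\frac12)-Q$. The profile $h_P+m$ agrees with $h_S$ at $\frac12$. On both sides it descends as fast as any profile with no monomer at $0$ or $1$ can, until it reaches the value $m\le\min h_S$. Hence $h_P+m\le h_S$ everywhere, and
$$\max(h_S,\,h_{P^+}+m)=h_{S^+},\qquad\min(h_S,\,h_{P^+}+m)=h_P+m.$$
Apply Daykin's inequality to the height functions with boundary profiles $h_S$ and $h_{P^+}+m$. In the thermodynamic limit it gives
$$C(S)\,C(P^+)\le C(S^+)\,C(P).$$

Let $d\mu=\frac1\pi u^{-1/2}\omega(u)\,du$ on $[u_c,1]$. By (6.1), $C(P^+)$ and $C(P)$ are the Gram determinants in $L^2(\mu)$ of $1,u,\dots,u^Q$ and of $u,\dots,u^Q$. Both are positive, and their ratio is the minimum of $\int p^2d\mu$ over polynomials of degree at most $Q$ with $p(0)=1$.

On $[\frac12,1]$ the density of $\mu$ is bounded below. The orthonormal Legendre polynomials of this interval, up to degree $Q$, are bounded by $e^{cQ}$ at $u=0$. Expanding $p$ in this basis and using the Cauchy–Schwarz inequality, we get $1=p(0)^2\le e^{cQ}\int p^2d\mu$. This proves (6.2).

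For the free fermion correlator, (1.1) gives
$$\log\frac{F(S^+)}{F(S)}=\log\frac2\pi+\sum_{t\in S}q_t\log\Big|\frac{t}{t-1}\Big|=O(Q),$$
by summation by parts on each side of the origin. Hence one move changes $W$ by $O(Q)$.

The function $2h_S(s+\frac12)-\mathbf 1_{s\text{ even}}$ is a walk with steps $\pm1$, and a move exchanges a peak and a valley of this walk. Two neutral configurations $S,S'$ are therefore joined by $\sum|h_S-h_{S'}|$ moves, through profiles lying between $\min(h_S,h_{S'})$ and $\max(h_S,h_{S'})$. Taking $S'=\emptyset$ in (6.2) shows that $C(S)>0$. If both profiles take their values in a common interval of length $Q$, then
$$|W(S)-W(S')|\le cQ\sum|h_S-h_{S'}|.\tag{6.3}$$

It remains to choose $S'$. Let $d_0$ be the least even integer with $d_0\ge\max\{2,\eta_0^{-1}\log 2Q\}$, and cut the boundary into blocks of length $(Q+2)d_0$. Call a block bad if it contains an endpoint of a gap shorter than $d_0$. There are at most $2d_0^2\Sigma$ bad blocks.

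In a bad block of total charge $q$, replace the monomers by $|q|\le Q$ monomers of equal parity carrying the same total charge. Place them with spacing $d_0$, at distance at least $d_0$ from the neighbouring blocks. The resulting set $S'$ has the following properties.

- All its gaps are at least $d_0$, and $h_{S'}$ stays within the range of $h_S$. So $S'$ is empty or satisfies the hypothesis of Theorem 2.
- Each bad block creates at most $Q+1$ new gaps, so $\Sigma(S')\le5Q\Sigma$. By Theorem 2, $|W(S')|\le cQ\Sigma$.
- The profiles differ only inside bad blocks, so $\sum|h_S-h_{S'}|\le2d_0^2\Sigma\cdot(Q+2)d_0\cdot Q$.

Inserting these bounds in (6.3) proves Theorem 3.

## 7. Combs of monomers

We finally turn to the combs (3.6), where the imbalance is as large as possible. By Heine's formula, (6.1) becomes
$$C=\frac1{n!\,\pi^n}\int_{[u_c,1]^n}\prod_{i<j}(u_i-u_j)^2\prod_iu_i^{L/2-1}\omega(u_i)\,du_i,$$
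and similarly for $F$. Thus $C/F$ is an average in the Jacobi unitary ensemble with a hard wall at $u_c$. The Coulomb gas calculation for such a wall is known [17], and we give the short version needed here.

We use the standard result [18] that, for $a\ge0$ and $0\le\beta<1$,
$$\lim_{n\to\infty}\frac1{n^2}\log\int_{[\beta^2,1]^n}\prod_{i<j}(u_i-u_j)^2\prod_iu_i^{an}\,du_i=I(\beta),$$
where $I(\beta)$ is the maximum of
$$\iint\log|u-v|\,d\nu(u)\,d\nu(v)+a\int\log u\,d\nu(u)$$
over probability measures $\nu$ on $[\beta^2,1]$.

In our integrals, $L/2-1$ may be replaced by $an$ with $a=\lambda/2$. For $C$ this holds because the variables stay away from zero, and for $F$ it follows from the product formula (1.1). The factor $\omega$ does not contribute either. It is at most 1, it is bounded below on $[\beta^2,1]$ for every $\beta>\sqrt2-1$, and $I$ is continuous, as the formulas below show. Hence
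$$W/n^2\to I(0)-I(\sqrt2-1).$$

For $\beta>0$, parametrize the interval by $u=\frac14(1+\beta)^2|1+\kappa e^{i\theta}|^2$, with $\kappa=(1-\beta)/(1+\beta)$ and $0\le\theta\le\pi$. In terms of the moments $m_j=\int\cos j\theta\,d\nu$, the functional is
$$\log\frac{1-\beta^2}4+2a\log\frac{1+\beta}2-2\sum_{j\ge1}\frac{m_j^2+a(-\kappa)^jm_j}{j}.$$
Among signed measures of mass one, it is maximal for $m_j=-\frac a2(-\kappa)^j$. This corresponds to
$$d\nu=\frac1\pi\Big[1+\frac a2\Big(1-\frac\beta u\Big)\Big]d\theta,$$
which is a positive measure exactly when $\beta\ge\beta_0=a/(a+2)$. In that range,
$$I(\beta)=\log\frac{1-\beta^2}4+2a\log\frac{1+\beta}2+\frac{a^2}2\log\frac{(1+\beta)^2}{4\beta},\qquad I'(\beta)=-\frac{[(a+2)\beta-a]^2}{2\beta(1-\beta^2)}.$$

For the measure with $\beta=\beta_0$, the potential $2\int\log|u-v|\,d\nu(v)+a\log u$ has derivative
$$\frac{a+2}u\sqrt{\frac{\beta_0^2-u}{1-u}}>0\qquad(0<u<\beta_0^2).$$
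This measure therefore remains the maximizer on every larger interval, and $I(\beta)=I(\beta_0)$ for $\beta\le\beta_0$. When $a=0$ we have $\beta_0=0$ and $I(\beta)=\log\frac{1-\beta^2}4$ throughout.

Now $\beta_0=\lambda/(\lambda+4)$ equals $\sqrt2-1$ at $\lambda=2\sqrt2$. Integrating $-I'$ from $\beta_0$ to $\sqrt2-1$ gives (3.7), and proves Theorem 4.

The limit (3.7) vanishes like $(2\sqrt2-\lambda)^3$, so the transition is of third order. At $\lambda=0$ it equals $\log\frac{1+\sqrt2}2$. The threshold also has an electrostatic meaning. Midway between the combs, the field $\sum_tq_t/(z-t)$ tends to $\log(1+4/\lambda)$. The free fermion formula fails at order $n^2$ exactly when this field exceeds the cutoff $\tau_c=\log(1+\sqrt2)$ of the two-point function (2.3).

Two questions remain open. The combs show that the factor multiplying $\Sigma$ in (3.5) must grow at least linearly in $Q$, but we have not determined its true order. We also do not know whether $C\le F$ holds in every order, as it does for alternating monomers and for combs.
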